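# Spectra of composition operators: the disc theorem for arbitrary symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ be a holomorphic self-map of the unit disc that is neither an automorphism nor parabolic of zero hyperbolic step. We prove that the essential spectrum of the composition operator $C_\varphi$ is a closed disc centred at the origin, and we determine the spectrum. This holds on all Hardy and standard weighted Bergman spaces with $1\le p<\infty$, with no univalence or boundary regularity. We also give a zero-step parabolic symbol whose spectrum and essential spectrum differ. These results settle two questions of Bourdon. Finally, we determine the spectrum of every bounded composition operator with an attracting interior fixed point on the Hardy and Bergman Hilbert spaces of the ball.

## 1. Introduction

For a holomorphic self-map $\varphi$ of the disc $\mathbb D$, let $C_\varphi f=f\circ\varphi$, and let $\varphi_n$ be the $n$-th iterate of $\varphi$. We write $\sigma$ for the spectrum, $\sigma_e$ for the Fredholm essential spectrum, and $r_e$ for the essential spectral radius.

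If $\varphi$ has no fixed point in $\mathbb D$, its iterates converge to the Denjoy–Wolff point $a\in\partial\mathbb D$. The map is *hyperbolic* if $\varphi'(a)<1$ and *parabolic* if $\varphi'(a)=1$. It has *zero step* if the hyperbolic distance from $\varphi_n(0)$ to $\varphi_{n+1}(0)$ tends to $0$, and *positive step* otherwise.

### Previous results

Suppose first that $\varphi$ is not an automorphism and fixes $a\in\mathbb D$. The formula

$$\sigma(C_\varphi)=\{|\lambda|\le r_e(C_\varphi)\}\cup\{1,\varphi'(a),\varphi'(a)^2,\dots\}\tag{1}$$

on $H^2$ is due to:

- Kamowitz [13] for symbols analytic on the closed disc;
- Caughran and Schwartz [5] for power-compact operators;
- Cowen and MacCluer [7] for univalent symbols (see [14] for other exponents).

Bourdon [2, 3] treated further classes with smooth boundary contact. Univalence is known to be unnecessary for supremum norms [1, 19]. For arbitrary symbols on $H^2$, the best result we know is that of Gallardo-Gutiérrez and Matache [9], which we quote from their abstract. Confirming a conjecture of Cowen and MacCluer, they proved (1) with the disc replaced by some connected set containing $0$.

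For hyperbolic $\varphi$, Cowen [6] showed that the spectrum on $H^2$ is rotation invariant and contains an annulus of eigenvalues. For non-automorphisms it is known to be a full disc under additional hypotheses, such as boundary regularity [2, 3, 6, 10, 13].

Bourdon [2, Q1 and Q2; 3, closing questions] posed two problems on $H^2$.

- **Q1.** For hyperbolic or parabolic $\varphi$, is $\sigma(C_\varphi)=\sigma_e(C_\varphi)$?
- **Q2.** For a non-automorphism with an interior fixed point, is $\sigma_e(C_\varphi)$ a full disc?

Q2 was posed even for univalent symbols and for symbols analytic on the closed disc.

### New results

In Theorems 1 and 2, $X$ is $H^p$ or $A^p_\alpha$, where $1\le p<\infty$ and $\alpha>-1$. Put $\gamma=1$ for $H^p$ and $\gamma=\alpha+2$ for $A^p_\alpha$.

**Theorem 1.** *Suppose $\varphi$ is not an automorphism and fixes $a\in\mathbb D$. Then (1) holds on $X$, and*
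$$\sigma_e(C_\varphi)=\{|\lambda|\le r_e(C_\varphi)\}.$$
*For $0<|\lambda|<r_e(C_\varphi)$, the range of $\lambda-C_\varphi$ has infinite codimension.*

On $H^2$ the radius is determined by Shapiro's essential norm formula [17] applied to the iterates. It is less than $1$ exactly when $\varphi$ is not inner [4].

**Theorem 2.** *Suppose $\varphi$ is not an automorphism and is hyperbolic or parabolic of positive step, with Denjoy–Wolff point $a$. Then on $X$*
$$\sigma(C_\varphi)=\sigma_e(C_\varphi)=\{|\lambda|\le\varphi'(a)^{-\gamma/p}\}.$$

**Theorem 3.** *There is a univalent parabolic map $\varphi$ of zero step such that $e^{-1}-C_\varphi$ is surjective on $H^2$ and has one-dimensional kernel.*

So the answer to Q2 is yes. The answer to Q1 is yes for hyperbolic and positive-step parabolic maps, and no in general.

**Theorem 4.** *Let $\mathbb B$ be the unit ball of $\mathbb C^d$, and let $C_\varphi$ be bounded on $X=H^2(\mathbb B)$ or $A^2_\alpha(\mathbb B)$, $\alpha>-1$. Suppose $\varphi(a)=a\in\mathbb B$ and the eigenvalues $\xi_1,\dots,\xi_d$ of $\varphi'(a)$ have modulus less than $1$. Then*
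$$\sigma(C_\varphi)=\{|\lambda|\le r_e(C_\varphi)\}\cup\{\xi^\beta:\beta\in\mathbb Z_{\ge0}^d\}.$$

Earlier results for non-compact operators in the ball concern univalent [7] or linear fractional [12] symbols.

We do not determine the essential spectrum in the ball. Nor do we classify the spectra of zero-step parabolic symbols, which can be spirals [6].

### Method

Our starting point is the idea behind the work of Ishikawa, Hashimoto, Ikeda and Kawahara on Koopman operators [11]. The jets at a fixed point give exact finite-dimensional models of $C_\varphi$, with eigenvalues $\xi^\beta$, and the high-order remainder is controlled pointwise rather than in operator norm. The same filtration appears in [7, 13]. For any $\lambda\ne0$, removing enough jets makes the Neumann series for $(\lambda-C_\varphi)^{-1}$ converge pointwise.

The new ingredient for Theorems 1 and 4 is a multiplier that vanishes on *all* preimages of a point $v$ up to depth $n$. Its value at $v$ depends only on the *forward* orbit of $v$. This is what removes univalence.

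For Theorem 2 we replace the jet quotients by restrictions to invariant discrete sets, and prove a zero–one law for their spectral projections. We also use counting functions as in Shapiro [17], the radial contraction of orbits as in [7], and multiplication by bounded eigenfunctions as in [6].

## 2. Jets and peak functions

We treat the disc as the case $d=1$ of the ball. In Theorem 4 put $p=2$, with $\gamma=d$ for the Hardy space and $\gamma=d+1+\alpha$ for the Bergman space. In all cases $\|f\|^p=\int|f|^p\,d\mu$ for a rotation-invariant probability measure $\mu$ on the closed ball. We use the following standard facts [8, 20].

- **(S1)** We have $\|gf\|\le\|g\|_\infty\|f\|$, and automorphisms induce invertible composition operators.
- **(S2)** Evaluation at $w$ has norm $(1-|w|^2)^{-\gamma/p}$, and $\int|1-\langle z,w\rangle|^{-2\gamma}d\mu(z)=(1-|w|^2)^{-\gamma}$.
- **(S3)** In the disc, $\|C_\psi\|\le\big(\frac{1+|\psi(0)|}{1-|\psi(0)|}\big)^{\gamma/p}$.

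Write $T=C_\varphi$ and $r_e=r_e(T)$. In Sections 2–4 we assume the hypotheses of Theorem 1 or Theorem 4. By (S1) we may take $a=0$.

Let $X_m$ be the subspace of functions vanishing to order at least $m$ at $0$. It is $T$-invariant, and $X/X_m$ is the space of $(m-1)$-jets. By (S2) and Schwarz's lemma, functions in the unit ball of $X_k$ are uniformly small on any fixed compact set when $k$ is large. The same holds for their derivatives.

Let $\Lambda=\{\xi^\beta:\beta\in\mathbb Z^d_{\ge0}\}$.

**Lemma 5.**

1. $\Lambda\subset\sigma(T)\subset\{|\lambda|\le r_e\}\cup\Lambda$.
2. If $\lambda\notin\sigma(T)$, then $\lambda-T$ is invertible on every $X_m$.
3. $r_e^n\le\|T^n|_{X_k}\|$ for all $n,k$.

*Proof.* On $X/X_m$ the operator is block triangular. Its diagonal blocks are $P\mapsto P\circ\varphi'(0)$ on homogeneous polynomials, so its eigenvalues are the $\xi^\beta$ with $|\beta|<m$.

If $\lambda-T$ is invertible on $X$, it is surjective, hence bijective, on every $X/X_m$. This gives (2) and the first inclusion in (1).

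If $|\lambda|>r_e$, then $\lambda-T$ is Fredholm of index $0$. If also $\lambda\in\sigma(T)$, there is therefore an eigenfunction. One of its jets is nonzero, so $\lambda\in\Lambda$.

Part (3) holds because restriction to an invariant subspace of finite codimension preserves the essential spectrum. ∎

Put $L(z)=|z|/(1-|z|)$.

**Lemma 6.** *There are $A\ge1$ and $0<\kappa<1$ such that $L(\varphi_j(z))\le A\kappa^jL(z)$ for all $j,z$. In the disc one can take $A=1$.*

*Proof.* Suppose first that $s=\|\varphi'(0)\|<1$, as is always the case in the disc. For unit vectors $x,y$, apply the Schwarz–Pick lemma to $t\mapsto\langle\varphi(tx),y\rangle/t$. With $r=|z|$, this gives $|\varphi(z)|\le r(r+s)/(1+sr)$. Hence
$$L(\varphi(z))\le\frac{r+s}{1+r}L(z)\le\frac{1+s}2L(z).$$
In general, apply this to an iterate whose derivative has norm less than $1$, and use $|\varphi(z)|\le|z|$. ∎

Let $\rho$ be the pseudohyperbolic metric. It satisfies
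$$\rho(z,w)\ge\frac{|w|-|z|}{1-|w||z|}=\frac{L(w)-L(z)}{1+L(w)+L(z)}.$$
Consequently, for $0<t<1$,

$$L(z)\le tL(w)\quad\Longrightarrow\quad\rho(z,w)\ge|w|\,\frac{1-t}{1+t}.\tag{2}$$

For $|w|\ge\frac12$ define
$$u_w(z)=\frac{(1-|w|^2)\langle z,w\rangle}{|w|^2(1-\langle z,w\rangle)}.$$
Then $u_w(0)=0$ and $u_w(w)=1$. Direct estimation and (S2) give

$$|u_w(z)|\le\min\Big(3,\frac{2L(z)}{L(w)}\Big),\qquad\|u_w^m\|^p\le C_m(1-|w|)^\gamma\quad\text{if }mp\ge2\gamma.\tag{3}$$

If $f=(\lambda-T)h$, telescoping gives

$$T^nh=\lambda^nh-\sum_{j=0}^{n-1}\lambda^{n-1-j}T^jf.\tag{4}$$

Suppose also that $h\in X_m$ and $\kappa^m<|\lambda|$. By Lemma 6, $h\circ\varphi_n=O(\kappa^{mn})$ locally uniformly. Hence

$$h=\sum_{j\ge0}\lambda^{-j-1}f\circ\varphi_j\qquad\text{locally uniformly.}\tag{5}$$

In particular, $\lambda-T$ is then injective on $X_m$.

## 3. Proof of Theorem 1

### Counting functions

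Let $G(z)=\int\log^+|\zeta/z|\,d\mu(\zeta)$. This function is continuous off $0$ and nonincreasing in $|z|$. It vanishes for $|z|\ge1$, and $G(z)\asymp(1-|z|)^\gamma$ for $\frac12\le|z|<1$.

For holomorphic $F$ with $F(0)=0$, and for $w\neq0$, put
$$N_F(w)=\sum_{F(z)=w}G(z),$$
counting multiplicities. Let $F_s(z)=F(sz)$. Jensen's formula and monotone convergence give

$$N_{F_s}(w)=\int\log|1-F_s/w|\,d\mu\ \uparrow\ N_F(w)\qquad(s\uparrow1).\tag{6}$$

**Lemma 7.**

1. If $F\in X$ and $F(0)=0$, then $N_F(w)\le C_p\|F\|^p/|w|^p$.
2. If $\psi$ is a self-map of $\mathbb D$ fixing $0$, then $\sup_{|w|=r}N_\psi(w)$ is nonincreasing in $r$.
3. $r_e^{np}\le\limsup_{|w|\to1}N_{\varphi_n}(w)/G(w)$.

*Proof.* (1) Let $k=\lfloor p\rfloor$. Considering $|t|\le\frac12$ and $|t|>\frac12$ separately, we find
$$\log|1-t|+\operatorname{Re}\sum_{j=1}^kt^j/j\le C_p|t|^p\qquad(t\in\mathbb C).$$
Substitute $t=F_s/w$ and integrate. Positive powers of $F_s$ have mean zero, so (6) gives the claim.

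(2) By (6), $N_{\psi_s}$ is subharmonic on $\mathbb C\setminus\{0\}$. It is nonnegative and vanishes for $|w|\ge1$. For $|w|\ge r$ the maximum principle gives
$$N_{\psi_s}(w)\le\sup_{|v|=r}N_{\psi_s}(v)\le\sup_{|v|=r}N_\psi(v).$$
Let $s\uparrow1$.

(3) Let $f\in X_k$ with $k\ge1$, and put $d\nu_f=\frac1{2\pi}\Delta|f|^p\,dx\,dy$. The Hardy–Stein identity says that the mean of $|f|^p$ over $|z|=R$ equals $\int\log^+(R/|w|)\,d\nu_f(w)$. Integrating in $R$, and then changing variables, we obtain
$$\|f\|^p=\int G\,d\nu_f,\qquad\|T^nf\|^p=\int N_{\varphi_n}\,d\nu_f.$$
Suppose $N_{\varphi_n}\le bG$ for $|w|>r$. For $|w|\le r$, Littlewood's inequality gives
$$N_{\varphi_n}(w)\le\log(1/|w|)\le2\log(\sqrt r/|w|).$$
Therefore
$$\|T^nf\|^p\le b\|f\|^p+2\max_{|z|=\sqrt r}|f(z)|^p.$$
The last term tends to $0$ uniformly on the unit ball of $X_k$ as $k\to\infty$. Lemma 5(3) gives $r_e^{np}\le b$. ∎

### The main argument

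Let $\lambda\ne0$, and suppose that $(\lambda-T)X$ has finite codimension. We show that $r_e\le|\lambda|$. Since $\sigma_e(T)$ is closed and nonempty, this and Lemma 5(1) prove the theorem.

Fix $m$ with $\kappa^m<|\lambda|$ and $mp\ge2\gamma$. The space $Y=(\lambda-T)X_m$ has finite codimension $\ell\ge0$ in $X_m$. Being an operator range, it is therefore closed. By injectivity,

$$\|h\|\le C\|(\lambda-T)h\|\qquad(h\in X_m).\tag{7}$$

Put
$$\theta=\kappa^{1/(\ell+1)},\qquad\delta=\frac12\prod_{j\ge1}\frac{1-\theta^j}{1+\theta^j}>0.$$

Fix $n\ge1$. Let $v_0,\dots,v_\ell$ be arbitrary points on the circles $L(v_i)=t\theta^i$, where $t\ge t_0(n)$ is so large that $|v_i|^n\ge\frac12$ for all $i$. **The constants below do not depend on $n$, $t$ or these points.**

For $j\ge1$ and all $i,k$, Lemma 6 gives $L(\varphi_j(v_k))\le\kappa^jt\le\theta^jL(v_i)$. By (2),

$$\prod_{j=1}^n\rho(v_i,\varphi_j(v_k))\ge\delta\quad\text{for all }i,k,\qquad\rho(v_i,v_k)\ge\delta\quad\text{for }i\ne k.\tag{8}$$

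Let $b_v(z)=(v-z)/(1-\bar vz)$, and define
$$g=\prod_{k=0}^\ell\prod_{j=1}^n(b_{v_k}\circ\varphi_j)\,b_{\varphi_j(v_k)},\qquad f_i=g\,u_{v_i}^m\prod_{k\ne i}b_{v_k}\in X_m.$$
Then $f_i(v_k)=0$ for $k\ne i$, and (8) gives $|f_i(v_i)|\ge\delta^{3\ell+2}$.

Since $Y$ has codimension $\ell$, some combination $f=\sum c_kf_k$ with $\max|c_k|=1$ lies in $Y$. Write $f=(\lambda-T)h$ with $h\in X_m$. Choose $i$ with $|c_i|=1$, and put $v=v_i$. By (3) and (7),

$$\|h\|^p\le Ct^{-\gamma}.\tag{9}$$

*The forward orbit.* We have $|f(v)|\ge\delta^{3\ell+2}$, and $f(\varphi_j(v))=0$ for $1\le j\le n$. For $j>n$, (3) and Lemma 6 give $|f(\varphi_j(v))|\le C\kappa^{mj}$. By (5),

$$|h(v)|\ge\frac{\delta^{3\ell+2}}{|\lambda|}-C\sum_{j>n}\Big(\frac{\kappa^m}{|\lambda|}\Big)^j\ge c>0\tag{10}$$

for all $n\ge n_0$, where $n_0$ is independent of $t$ and the points.

*The preimages.* For $0\le j<n$, the function $f$ has the factor $b_v\circ\varphi_{n-j}$. Hence $f\circ\varphi_j$ is divisible, as a holomorphic function, by $\varphi_n-v$. So is $h\circ\varphi_n-h(v)$. By (4), so is $\lambda^nh-h(v)$.

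Thus $\lambda^nh$ takes the value $h(v)$ wherever $\varphi_n$ takes the value $v$, with at least the same multiplicity. Lemma 7(1), (9) and (10) give

$$N_{\varphi_n}(v)\le N_{\lambda^nh}(h(v))\le C|\lambda|^{np}t^{-\gamma}.\tag{11}$$

*Conclusion.* However we choose one point on each of the $\ell+1$ circles, one of them satisfies $N_{\varphi_n}(v)\le C|\lambda|^{np}t^{-\gamma}$. This bound therefore holds on the whole of some circle, since otherwise we could choose a violating point on each.

By Lemma 7(2), the bound holds on the outermost circle $L(w)=t$, where $t^{-\gamma}\le CG(w)$. This is true for every $t\ge t_0(n)$. Lemma 7(3) now gives
$$r_e^{np}\le C|\lambda|^{np}\qquad(n\ge n_0).$$
Hence $r_e\le|\lambda|$. ∎

## 4. Proof of Theorem 4

In the ball we replace the counting function by a high power of the multiplier.

Let $\Phi_w=(\Phi_{w,1},\dots,\Phi_{w,d})$ be the standard involution exchanging $0$ and $w$, so that $\rho(z,w)=|\Phi_w(z)|$. Write
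$$U(w,r)=\{z:\rho(z,w)<r\},\qquad Qf(w)=|\nabla(f\circ\Phi_w)(0)|.$$
Thus $Qf(w)$ is the Möbius-invariant norm of the differential $df$ at $w$. Schwarz's lemma gives $Qf\le\|f\|_\infty$, and $Q(f\circ\psi)\le(Qf)\circ\psi$ for every self-map $\psi$.

Let $d\nu=(1-|z|^2)^{\gamma-d-1}dV$, which is $(1-|z|^2)^\gamma$ times the invariant volume. We use the standard equivalence [20, Chapters 2 and 4]

$$\|f-f(0)\|^2\asymp\int(Qf)^2\,d\nu.\tag{12}$$

Let $0\ne\lambda\notin\sigma(T)$. By Lemma 5(1), and since $0\in\overline\Lambda$, it suffices to prove $r_e\le|\lambda|$.

Fix an integer $m\ge\gamma$ with $\kappa^{m-1}<|\lambda|$. Fix $0<\eta<1$, put $R=\max(|\lambda|,\|T\|)$, and choose an integer $M\ge2$ with $\eta^{M-1}R\le|\lambda|/2$.

Let $n$ be large, put $\varepsilon=\eta^n\le\frac14$, and let $|w|\ge r_n:=2^{-1/n}$. Constants below are independent of $n$ and $w$.

**Step 1: test functions.** Put $w_j=\varphi_j(w)$, and choose $K$ with $A\kappa^K\le\frac12$. For $j\ge K$, (2) gives
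$$\rho(w,w_j)\ge|w|\frac{1-A\kappa^j}{1+A\kappa^j}.$$
For $1\le j<K$, the triangle inequality and Schwarz's lemma give $\rho(w,w_j)\ge\rho(w,w_{jK})/K$. Hence $\prod_{j=1}^n\rho(w,w_j)\ge c>0$.

For $v\ne v'$ let
$$b_{v,v'}(z)=\langle\Phi_v(z),\Phi_v(v')\rangle/|\Phi_v(v')|.$$
Then $|b_{v,v'}(z)|\le\rho(z,v)$, with equality at $z=v'$. Define
$$g=\prod_{j=1}^n(b_{w,w_j}\circ\varphi_j)\,b_{w_j,w},$$
and, for $1\le i\le d$,
$$k_i=u_w^m\Phi_{w,i},\qquad f_i=g^Mk_i,\qquad h_i=(\lambda-T)^{-1}f_i.$$
We have $|g|\le1$, $|g(w)|\ge c$, and $g(w_j)=0$ for $1\le j\le n$. By Lemma 5(2), $h_i\in X_m$. By (3), both $k_i$ and $h_i$ have norm at most $C(1-|w|)^{\gamma/2}$.

**Step 2: the $dh_i$ form a basis near $w$.** Let $H=(h_1,\dots,h_d)\circ\Phi_w$. We compute $H'(0)$ by differentiating (5).

- The term $j=0$ is $\lambda^{-1}g(w)^MI$.
- The terms $1\le j\le n$ vanish, because $M\ge2$.
- Since $Qf_i\le C|u_w|^{m-1}$, each term with $j>n$ is $O((\kappa^{m-1}/|\lambda|)^j)$.

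So $\|H'(0)^{-1}\|\le C$ for large $n$. By (S2), $|H(\zeta)|\le C$ for $|\zeta|\le\frac12$. Cauchy's estimates then give $\|H'(\zeta)^{-1}\|\le C$ for $|\zeta|<\varepsilon$, once $n$ is large.

Let $F\in X$, and put $s_w=\sup_{|\zeta|<\varepsilon}|\nabla(F\circ\Phi_w)(\zeta)|$. At each point of $U(w,\varepsilon)$ we can write $dF=\sum a_i\,dh_i$ with $|a_i|\le Cs_w$. Therefore, on $E_w=\varphi_n^{-1}(U(w,\varepsilon))$,

$$Q(T^nF)\le Cs_w\sum_iQ(T^nh_i).\tag{13}$$

The sub-mean value inequality gives

$$(1-|w|)^\gamma s_w^2\le C\int_{U(w,1/2)}(QF)^2\,d\nu.\tag{14}$$

**Step 3: estimates on the preimage.** On $E_w$ we have $|g\circ\varphi_j|\le\varepsilon$ for $0\le j<n$. Also,
$$df_i=Mg^{M-1}d(gk_i)-(M-1)g^M\,dk_i.$$
Pull this identity back by $\varphi_j$, and apply (12) to $T^j(gk_i)$ and $T^jk_i$. This gives
$$\|Q(T^jf_i)\|_{L^2(E_w,\nu)}\le C\varepsilon^{M-1}\|T\|^j(1-|w|)^{\gamma/2}.$$
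By (4) and the choice of $M$,
$$\|Q(T^nh_i)\|_{L^2(E_w,\nu)}\le C\big(|\lambda|^n+n\varepsilon^{M-1}R^{n-1}\big)(1-|w|)^{\gamma/2}\le C|\lambda|^n(1-|w|)^{\gamma/2}.$$
Combining this with (13) and (14), we obtain

$$\int_{E_w}Q(T^nF)^2\,d\nu\le C|\lambda|^{2n}\int_{U(w,1/2)}(QF)^2\,d\nu.\tag{15}$$

**Step 4: summation.** Let $w$ run through a maximal $\varepsilon$-separated subset of $\{|w|\ge r_n\}$, in the metric $\rho$. The balls $U(w,\varepsilon)$ cover this region. By comparison of invariant volumes, the balls $U(w,\frac12)$ overlap at most $C\varepsilon^{-2d}$ times. So (15) gives
$$\int_{|\varphi_n|\ge r_n}Q(T^nF)^2\,d\nu\le C|\lambda|^{2n}\eta^{-2dn}\|F\|^2.$$

The components of $\varphi_n$ have norm at most $1$ in $X$. By the chain rule and (12), the integral over $\{|\varphi_n|<r_n\}$ is at most $C\sup_{|z|\le r_n}|\nabla F|^2$. For fixed $n$, this tends to $0$ uniformly on the unit ball of $X_k$ as $k\to\infty$.

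By (12) and Lemma 5(3), $r_e^{2n}\le C|\lambda|^{2n}\eta^{-2dn}$ for all large $n$. Thus $r_e\le|\lambda|\eta^{-d}$. Let $\eta\uparrow1$. ∎

## 5. Proof of Theorem 2

We use three classical results.

- **Abel's equation** (Valiron [18], Pommerenke [15]). If $\varphi$ is hyperbolic or parabolic of positive step, there are a holomorphic $\tau:\mathbb D\to\{\operatorname{Im}w>0\}$ and a sign $\epsilon=\pm1$ with $\tau\circ\varphi=\tau+\epsilon$. In the hyperbolic case, $\tau$ is a normalized logarithm of Valiron's function.
- **Rate of escape** [8, proof of Theorem 3.9]. For every $z\in\mathbb D$, $(1-|\varphi_n(z)|)^{1/n}\to\varphi'(a)$.
- **The Frostman–Rudin theorem** [16]. If $q\in H^\infty$ is nonconstant, then $q-c$ has no singular inner factor for all $c$ outside a set of logarithmic capacity zero.

By (S3) and the rate of escape, the spectral radius of $T$ is at most $\varphi'(a)^{-\gamma/p}$. Let $\lambda\ne0$, and suppose $\lambda-T$ is Fredholm. It suffices to prove $|\lambda|>\varphi'(a)^{-\gamma/p}$.

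**Step 1: an inverse up to a multiplier.** The function $q=e^{2\pi i\tau}$ is bounded, nonconstant and zero-free, and $q\circ\varphi=q$. Hence the multiplication operator $M_q$ commutes with $T$.

If $f\neq0$ were in $\ker(\lambda-T)$, so would be the linearly independent functions $q^kf$, $k\ge0$. So $\lambda-T$ is injective.

The operator $M_q$ acts on the finite-dimensional cokernel. Hence there is a nonzero polynomial $P$ with $P(q)X\subset(\lambda-T)X$. Thus there is a bounded operator $S$ with
$$(\lambda-T)S=M_{P(q)}.$$
By the injectivity of $\lambda-T$, the operator $S$ commutes with $T$ and $M_q$.

Call a value $c\in q(\mathbb D)$ *good* if $P(c)\ne0$, $c$ is not a critical value of $q$, and $q-c$ has no singular inner factor. Call a point $z$ good if $q(z)$ is good. The remaining points form a set of capacity zero, so good points are dense.

**Step 2: invariant quotients.** Fix a good value $c$, and put
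$$Z=q^{-1}(c),\qquad I=\{f\in X:f|_Z=0\}.$$
Note that $\varphi^{-1}(Z)=Z$. We claim that $I=\overline{(q-c)X}$.

First, suppose $\|g_k\|_\infty\le1$ and $g_k(0)\to1$. Then
$$\int|1-g_k|^2d\mu\le2-2\operatorname{Re}g_k(0)\to0.$$
By dominated convergence, $g_kf\to f$ in $X$ for every $f\in X$.

Write $q-c=BF$, where $F$ is outer and $B$ is the Blaschke product with simple zeros on $Z$. Let $B_k$ be its partial products. Let $F_k$ be outer with boundary modulus $\min(k,1/|F|)$ and with $(FF_k)(0)>0$.

The preceding observation applies to $g_k=FF_kB/B_k$. For $f\in I$ we have $g_kf=(q-c)F_kf/B_k\in(q-c)X$. This proves the claim, the other inclusion being clear.

It follows that $S$, as well as $T$ and all bounded multipliers, acts on the Banach space $W=X/I$. We view $W$ as a space of functions on $Z$, and write $T_W$ for the operator induced by $T$. Then $\lambda-T_W$ is invertible, and its inverse is induced by $S/P(c)$.

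Whenever $q'(z)\neq0$, define
$$e_z(\zeta)=\frac{q(\zeta)-q(z)}{q'(z)(\zeta-z)}\in H^\infty.$$
For $z\in Z$, the restriction of $e_z$ to $Z$ is the indicator of $z$. These indicators span a dense subspace of $W$, since $fB/B_k\to f$ and $fB/B_k$ has finite support in $Z$.

**Step 3: a zero–one law.** For $0\le t\le2\pi$, let $V_t$ be multiplication by $e^{it\tau}$ on $W$. It is invertible, because $V_tV_{2\pi-t}=c\ne0$. With $\omega=e^{i\epsilon t}$ we have $T_WV_t=\omega V_tT_W$. So the whole circle of radius $|\lambda|$ lies in the resolvent set of $T_W$, and

$$\omega\lambda(\omega\lambda-T_W)^{-1}=V_t\,\lambda(\lambda-T_W)^{-1}V_t^{-1}.\tag{16}$$

The average of the left side over $t$ is the Riesz projection $\Pi$ for the part of $\sigma(T_W)$ inside this circle. Apply (16) to $e_z$ and evaluate at $z\in Z$. The factors $e^{\pm it\tau(z)}$ cancel, so

$$(\Pi e_z)(z)=D(z),\qquad\text{where }\ D(z):=\frac{\lambda\,(Se_z)(z)}{P(q(z))}.\tag{17}$$

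The range of $\Pi$ is $\{x\in W:\lambda^{-n}T_W^nx\to0\}$. It is invariant under multiplication by every $g\in H^\infty$, because $T_W^n(gx)=(g\circ\varphi_n)T_W^nx$. For each $z\in Z$ there are therefore two possibilities.

- Some $x\in\operatorname{ran}\Pi$ has $x(z)\ne0$. Then $e_z=e_zx/x(z)\in\operatorname{ran}\Pi$, and $D(z)=1$.
- Every element of $\operatorname{ran}\Pi$ vanishes at $z$. Then $D(z)=0$.

The formula for $D$ makes sense on the connected open set $\{z:q'(z)P(q(z))\neq0\}$. There $z\mapsto e_z\in H^\infty$ is continuous, so $D$ is continuous. It takes only the values $0$ and $1$ on the dense set of good points. Hence $D\equiv0$ or $D\equiv1$.

**Step 4: $D\equiv0$ is impossible.** In this case $\Pi=0$ for every good value, so every $T_W$ is invertible.

Let $z$ be a good point. Since $T_We_z\ne0$, the point $z$ has a preimage $y\in Z$. Since $e_y$ is in the range of $T_W$, it is constant on $\varphi^{-1}(z)\subset Z$. So $y$ is the only preimage.

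The set of points with two distinct preimages is open and contains no good point, so it is empty. Thus $\varphi$ is univalent. The relatively closed set $\mathbb D\setminus\varphi(\mathbb D)$ has capacity zero, so it is removable for bounded holomorphic functions. Hence $\varphi^{-1}$ extends to a self-map $\psi$ of $\mathbb D$, and $\varphi\circ\psi=\mathrm{id}$. This makes $\varphi$ an automorphism, contrary to hypothesis.

**Step 5: conclusion.** We have $D\equiv1$. Fix a good value. All $e_z$ with $z\in Z$ lie in $\operatorname{ran}\Pi$, so $\Pi$ is the identity by density. Hence the spectral radius of $T_W$ satisfies $r(T_W)<|\lambda|$.

For $z\in Z$ and $f\in X$ we have $|f(\varphi_n(z))|\le C_z\|T_W^n\|\,\|f\|$. By (S2),
$$(1-|\varphi_n(z)|^2)^{-\gamma/p}\le C_z\|T_W^n\|.$$
Taking $n$-th roots gives $\varphi'(a)^{-\gamma/p}\le r(T_W)<|\lambda|$. ∎

## 6. Proof of Theorem 3

The function $\tau(z)=\big(\frac{1+z}{1-z}\big)^{1/3}$ maps $\mathbb D$ conformally onto $\Omega=\{|\arg w|<\pi/6\}$. Put $\varphi=\tau^{-1}(\tau+1)$.

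In the right half-plane this map is $s\mapsto(s^{1/3}+1)^3$. The orbit of $1$ is $(n+1)^3$, so $\varphi$ is parabolic of zero step. It belongs to a family whose spectra were found by Cowen [6]. Bourdon [2] showed that $\lambda-C_\varphi$ always has dense range for this family.

We work on $\mathcal H=\{F:F\circ\tau\in H^2\}$, where the operator is $TF(w)=F(w+1)$. Put $\lambda=e^{-1}$.

**Splitting the space.** The inverse of $\tau$ is $\chi(w)=(w^3-1)/(w^3+1)$, and $\chi'(w)=6w^2/(1+w^3)^2$. Hence
$$E=\frac{w}{1+w^3}\,\mathcal H$$
is the Smirnov space of $\Omega$, normed by $L^2(\partial\Omega,|dw|)$. The sector is the intersection of the half-planes $\Omega_\pm=\{\operatorname{Re}(e^{\pm i\pi/3}w)>0\}$. With the usual half-plane Hardy spaces, we claim that

$$E=H^2(\Omega_+)|_\Omega+H^2(\Omega_-)|_\Omega.\tag{18}$$

Cauchy's formula over $\partial\Omega$ holds for the rational functions $\chi^kw/(1+w^3)$, $k\ge0$. They span a dense subspace, so the formula holds on $E$. Split the integral into its two rays. The Cauchy integral of an $L^2$ function on $\partial\Omega_\pm$ lies in $H^2(\Omega_\pm)$, which gives one inclusion.

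Conversely, the kernels $1/(w-b)$ with $b\notin\overline{\Omega_\pm}$ span a dense subspace of $H^2(\Omega_\pm)$. They lie in $E$ because $\tau,1/\tau\in H^2$. One ray of $\partial\Omega$ lies in $\partial\Omega_\pm$, and arc length on the other is a Carleson measure for $\Omega_\pm$. So restriction maps $H^2(\Omega_\pm)$ boundedly into $E$. This proves (18).

**Surjectivity.** By the Paley–Wiener theorem, $T$ acts on $H^2(\Omega_\pm)$ as multiplication by $\exp(-te^{\pm i\pi/3})$ on $L^2(0,\infty)$. This function tends to $0$ at infinity. It has modulus $e^{-1}$ only at $t=2$, where it equals $e^{-1}e^{\mp i\sqrt3}\ne\lambda$.

Hence $\lambda-T$ is invertible on both half-plane spaces. By (18), $TE\subset E$ and $(\lambda-T)E=E$.

Let $Y=E+wE+w^2E$. Then $Y\subset\mathcal H$, since $w^{k+1}/(1+w^3)$ is bounded on $\Omega$ for $k=0,1,2$. For $g\in E$,
$$(\lambda-T)(w^kg)-w^k(\lambda-T)g\in\sum_{j<k}w^jE.$$
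Induction on $k$ gives $(\lambda-T)Y=Y$. Moreover,
$$T\mathcal H\subset\Big((w+1)^2+\frac1{w+1}\Big)E\subset Y.$$
So every $F=\lambda^{-1}(\lambda-T)F+\lambda^{-1}TF$ in $\mathcal H$ lies in $(\lambda-T)\mathcal H$.

**The kernel.** The bounded function $e^{-w}$ lies in the kernel. Conversely, let $F\in\mathcal H$ satisfy $TF=\lambda F$. Then $F\in Y$, so (18) gives $|F(w)|\le C|w|^2$ on $\Omega+1$.

The function $J(w)=e^wF(w)$ has period $1$, so it extends to an entire function. For each real $y$, the horizontal segment $\sqrt3|y|+2\le x\le\sqrt3|y|+3$ at height $y$ lies in $\Omega+1$. By periodicity,
$$|J(x+iy)|\le C(1+y^2)e^{\sqrt3|y|}\qquad(x,y\in\mathbb R).$$
Since $\sqrt3<2\pi$, all Fourier coefficients of $J$ except the constant one vanish. The kernel is therefore spanned by $e^{-w}$, and $e^{-1}\in\sigma(C_\varphi)\setminus\sigma_e(C_\varphi)$. ∎
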